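# Complementarities and Uniqueness in Coalitional Bargaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the standard model of coalitional bargaining, a randomly selected player proposes a coalition and a division of its worth. Stationary equilibrium payoffs are known to be unique when the pie is fixed and, absent delay, when players are gross substitutes. I settle the uniqueness question for complements, that is, for convex games. Every stationary equilibrium of a convex game becomes efficient and approaches the core as players become patient. Whether payoffs are unique depends on what happens to the players who are left out. If bargaining ends with the first coalition, payoffs are unique above an explicit level of patience. This qualification cannot be dropped: for every discount factor close to one, some strictly convex game has several equilibrium payoffs. If the remaining players keep bargaining, patience does not restore uniqueness. On an open set of strictly convex games, two equilibrium payoff vectors stay apart as the discount factor tends to one. Both counterexamples use equal recognition probabilities and a common discount factor.

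---

Many negotiations take place among parties who are complements. The members of a research consortium, or the towns that share a water system, each add more to a large group than to a small one. Efficiency requires that everyone cooperate, but a subgroup may be tempted to settle on its own terms. The usual tool for studying such situations is the random-proposer model of Baron and Ferejohn (1989) and Okada (1996). To use it for prediction, or as the last stage of a larger game, one needs to know whether its stationary equilibria all give the same payoffs.

This paper answers that question for convex games, the classical description of complementarity. I consider both standard versions of the model. In the *single-coalition* protocol, the first agreement ends the game. In the *successive* protocol, the parties to an agreement leave and the others continue.

It helps to think of a player's discounted continuation payoff as the price of her consent. A proposer chooses the coalition whose worth most exceeds its cost. In a convex game this surplus is supermodular, and so there is a nonempty group that every proposer recruits. Members of this group never risk exclusion, and when patient they hold out until proposers have almost no surplus left. Under either protocol, every equilibrium is therefore nearly efficient and nearly in the core (Proposition 1).

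Uniqueness turns on whether a group becomes cheaper when it is excluded more often. With a single coalition and patient players, this force dominates, and payoffs are unique (Proposition 2). Two other forces can work against it. First, a player profits as a proposer when her own partners become cheaper. A group that contains her and some of those partners can then become more expensive as demand for it falls. This produces multiple equilibria with a single coalition (Proposition 3).

Second, under the successive protocol an excluded player enters a new negotiation, and she may do better there because a rival's ally has left. With six or fewer players in a strictly convex game, patience still delivers uniqueness (Proposition 4). With more players it does not, and the multiplicity survives in the limit (Proposition 5).

### Related literature

Eraslan (2002) and Eraslan and McLennan (2013) prove uniqueness when every agreement divides the same pie. The latter paper asks what happens when pie sizes vary. The most recent answer is that of Evdokimov (2026), for the single-coalition protocol. He proves uniqueness for gross-substitutes characteristic functions, provided that no equilibrium involves delay. He also gives examples of multiplicity for general characteristic functions, and discusses an earlier one due to Yan. Montero (2023) shows that multiplicity can arise in a random-proposer model of coalition formation even without externalities. I know of no earlier counterexample that is convex.

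For convex games, the closest result is that of Yan (2009), as summarized by Evdokimov (2026). With equal recognition probabilities and a common discount factor, she proves uniqueness among equilibria in which no proposed coalition can be enlarged without reducing the proposer's surplus. Proposition 3 shows that this restriction cannot be removed in general. Proposition 2 removes it for patient players, and allows any recognition probabilities and unequal discount factors.

The paper also relates to work on efficiency. Chatterjee, Dutta, Ray and Sengupta (1993) show that when rejectors make counteroffers, efficiency can depend on who moves first. Okada (1996, 2011) characterizes when random proposers form the grand coalition with probability one. Okada (2014) shows, for three players, that the presence of a player who joins every equilibrium coalition ensures asymptotic efficiency. Proposition 1 uses that idea. With a single coalition, Compte and Jehiel (2010) show that asymptotically efficient equilibria converge to the core allocation with the largest Nash product. The identification of the limit in Proposition 2 is a weighted version of their result. Ambrus and Lu (2015) obtain core convergence in convex games with a deadline.

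The uncrossing step in Lemma 2 is the lattice argument of Topkis (1978). Valenzuela-Stookey (2020, Proposition 1) applies it, one player at a time, to the sets of wage offers that a firm accepts.

Section 1 sets out the model, and Section 2 proves efficiency. Section 3 treats the single-coalition protocol, and Section 4 the successive protocol.

## 1 A coalitional bargaining model

There is a set $N$ of $n\ge2$ players. Coalition $S$ has worth $w(S)\ge0$, where $w(\varnothing)=0<w(N)$. Throughout, the game $w$ is *convex*:
$$w(S\cup S')+w(S\cap S')\ge w(S)+w(S')\qquad\text{for all }S,S'.$$
It is therefore superadditive and monotone. It is *strictly convex* if the inequality is strict whenever neither set contains the other, and *zero-normalized* if all singletons are worth zero. Write $x(S)=\sum_{i\in S}x_i$. The *core* of $T\subseteq N$ consists of the $x\in\mathbb R^T$ with $x(T)=w(T)$ and $x(S)\ge w(S)$ for all $S\subseteq T$.

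Fix probabilities $p_i>0$ that sum to one. Each period begins with a set $T$ of active players, initially $N$. Player $i\in T$ is recognized with probability $p_i^T=p_i/p(T)$. She proposes a coalition $S\subseteq T$ containing herself, and a nonnegative division of $w(S)$. The other members of $S$ respond in a fixed order. If one rejects, the next period begins with the same active set. If all accept, the members of $S$ are paid and leave. What follows depends on the protocol:

- *Single coalition* ($\gamma=0$). The game ends and the other players get zero.
- *Successive coalitions* ($\gamma=1$). The next period begins with active set $T\setminus S$.

Player $i$ has discount factor $\delta_i\in(0,1)$, and gets zero if she never joins a coalition. Let
$$r_i=\frac{1-\delta_i}{\delta_i},\qquad \eta=\max_i\frac{r_i}{p_i}.$$
Players have *equal bargaining power* if $p_i=1/n$ and $\delta_i=\delta$ for all $i$. When the discount factor is common I write $r$ for $r_i$. An *equilibrium* is a subgame perfect equilibrium in which behavior depends only on the active set and on the moves of the current period. Mixed strategies are allowed.

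### 1.1 Preliminary observations

Let $v_i^T$ be player $i$'s expected payoff at the start of a period with active set $T$. Call $y_i^T=\delta_iv_i^T$ her *price*. I drop the superscript when $T$ is understood. Given prices, define
$$f(S)=w(S)-y(S),\qquad e_i=\max_{i\in S\subseteq T}f(S),\qquad e=\max_{S\subseteq T}f(S).$$
A coalition $S$ is *optimal for $i$* if $i\in S$ and $f(S)=e_i$. It is a *maximizer* if $f(S)=e$.

Given prices for the proper subsets of $T$, say that $y\ge0$ *solves* $T$ in either of two cases. In the first, $w(T)=0$ and $y=0$. In the second, every $e_i$ is positive, and each $i$ has a lottery $\sigma_i$ over her optimal coalitions such that $\lambda=\sum_ip_i^T\sigma_i$ satisfies
$$r_iy_i+\sum_{S\not\ni i}\lambda_S\left(y_i-\gamma y_i^{T\setminus S}\right)=p_i^Te_i\qquad\text{for all }i\in T.\tag{1}$$
The following characterization is standard (Okada, 1996, 2011). I include a proof because I will assemble equilibria one active set at a time.

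**Lemma 1.** *A family $(y^T)$ is the family of prices of an equilibrium if and only if it solves every $T$. Any solution of all proper subsets of $T$ extends to $T$. In particular, an equilibrium exists.*

*Proof.* The case $w(T)=0$ is immediate, so let $w(T)>0$. In equilibrium, superadditivity gives $v(T)\le w(T)$. Hence $e_i\ge f(T)>0$.

By backward induction over responders, an offer that pays each of them more than her price is accepted. An offer that pays one of them less is never implemented. So proposer $i$ obtains $y_i+e_i$. She can do so only through surely accepted offers to optimal coalitions at exactly these prices. Thus
$$v_i=p_i^Te_i+\sum_{S\ni i}\lambda_Sy_i+\gamma\sum_{S\not\ni i}\lambda_Sy_i^{T\setminus S}.\tag{2}$$
Since $v_i=(1+r_i)y_i$, this is (1).

Conversely, let proposers follow $\sigma_i$ and offer the given prices, and let each responder accept exactly when offered at least her price. By (1), (2) and induction on $|T|$, the resulting discounted payoffs equal the prices. No one-shot deviation is profitable.

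For the extension, take $v\ge0$ with $v(T)\le w(T)$, and set $y_i=\delta_iv_i$. Map $v$ to the set of right-hand sides of (2) generated by optimal lotteries. These vectors are nonnegative, and their coordinates sum to
$$\sum_S\lambda_S\left[w(S)+\gamma y^{T\setminus S}(T\setminus S)\right]\le w(T).$$
The correspondence has a closed graph and nonempty convex values. Kakutani's theorem gives a fixed point, which solves $T$. ∎

## 2 Equilibrium

The results of this section hold under both protocols. The first shows that some players are never left out.

**Lemma 2.** *Fix an equilibrium and an active set $T$ with $w(T)>0$. The maximizers are closed under union and intersection. The smallest maximizer $S_1$ is nonempty, and is contained in every coalition that is optimal for any player. Moreover,*
$$e=\frac{w(S_1)}{1+\sum_{i\in S_1}p_i^T/r_i}\le\eta\,w(N).\tag{3}$$

*Proof.* The function $f$ is supermodular, which gives the first statement. Since $e\ge f(T)>0=f(\varnothing)$, the set $S_1$ is nonempty.

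Let $S$ be optimal for $i$. The set $S\cup S_1$ also contains $i$, so $f(S\cup S_1)\le f(S)$. Therefore
$$f(S\cap S_1)\ge f(S_1)+f(S)-f(S\cup S_1)\ge e.$$
Thus $S\cap S_1$ is a maximizer, and $S_1\subseteq S$.

For $i\in S_1$, equation (1) now reads $r_iy_i=p_i^Te$. Substituting into $e=w(S_1)-y(S_1)$ gives the equality in (3). The bound follows from $p_i^T/r_i\ge1/\eta$. ∎

For a strictly convex game, let $\Delta>0$ be the minimum of $w(S\cup S')-w(S)-w(S')$ over disjoint nonempty $S,S'$.

**Proposition 1.** *In every equilibrium, and for all $S\subseteq T\subseteq N$,*
$$v^T(S)\ge w(S)-\eta\,w(N).$$
*In particular, the expected efficiency loss is at most $\eta\,w(N)$, and every limit of equilibrium payoffs as all $\delta_i\to1$ lies in the core. If $w$ is strictly convex, all active players agree immediately with probability at least $1-\eta\,w(N)/\Delta$ whenever $|T|\ge2$.*

*Proof.* The inequality is trivial if $w(T)=0$. Otherwise $v(S)\ge y(S)\ge w(S)-e$, and (3) applies. Together with $v(T)\le w(T)$, this gives convergence to the core. Under strict convexity, summing (2) gives $v(T)\le w(T)-\Delta(1-\lambda_T)$. Hence $1-\lambda_T\le\eta\,w(N)/\Delta$. ∎

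Although subcoalitions rarely form, they matter for the division of the surplus. In (1), an exclusion probability of order $r_i$ has as much effect as discounting.

## 3 A single coalition

Let $\gamma=0$, so that only the active set $N$ matters. Writing $X_i=\sum_{S\not\ni i}\lambda_S$ for the probability that $i$ is excluded, (1) becomes
$$(r_i+X_i)\,y_i=p_ie_i.\tag{4}$$

### 3.1 Patient players

Let $N^+$ be the set of players with $w(N)>w(N\setminus i)$, and let $m>0$ be the smallest of these marginal contributions. By convexity, players outside $N^+$ add nothing to any coalition. Let $\underline p=\min_ip_i$.

**Proposition 2.** *Under the single-coalition protocol, equilibrium payoffs are unique whenever*
$$\eta\,w(N)\le m\,\underline p.$$
*With equal bargaining power, this condition is $r\le m/(n^2w(N))$. With a common discount factor $\delta\to1$, payoffs converge to the core allocation that maximizes $\prod_{i\in N^+}x_i^{p_i}$.*

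*Proof.* By (4), all prices are positive.

*Claim 1. The number $e$ is the same in all equilibria, as are the prices of players outside $N^+$.*

By (4), $y_i\le p_ie/r_i$ for every $i$. So for every $S$,
$$w(S)\le e+y(S)\le e\Big(1+\sum_{i\in S}p_i/r_i\Big).$$
By (3), equality holds at $S_1$. Hence $e=\max_Sw(S)/(1+\sum_{i\in S}p_i/r_i)$.

A player $i\notin N^+$ has a positive price and adds nothing. She belongs to no maximizer, and no one else recruits her. Her optimal coalitions consist of herself and a maximizer. Thus $X_i=1-p_i$ and $e_i=e-y_i$, and (4) gives $y_i=\delta_ip_ie$.

*Claim 2. $N^+$ is a maximizer.*

Let $U\subseteq N^+$ be the largest maximizer. Members of $U$ propose only maximizers, so $X_i\ge p(U)\ge\underline p$ for $i\notin U$. By (3) and (4),
$$y(N^+\setminus U)<e/\underline p\le m.$$
If $U\ne N^+$, then $w(N^+)-w(U)\ge m$, and so $f(N^+)>f(U)$. This is impossible.

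*Claim 3. Prices in $N^+$ are the same in all equilibria.*

By Claim 2, $e_i=e$ on $N^+$, and $S\cap N^+$ is a maximizer for every proposed $S$. For such $S$,
$$y(N^+\setminus S)=w(N^+)-w(S\cap N^+).\tag{5}$$
Let $y'$ and $X'$ come from a second equilibrium. Since $N^+$ is a maximizer there too, $y'(N^+\setminus S)$ is at most the right-hand side of (5). Averaging with respect to $\lambda$ gives
$$\sum_{i\in N^+}X_i(y_i'-y_i)\le0.$$
Exchange the two equilibria, add the two inequalities, and use (4):
$$0\ge\sum_{i\in N^+}(X_i-X_i')(y_i'-y_i)=e\sum_{i\in N^+}p_i\frac{(y_i'-y_i)^2}{y_iy_i'}.$$
Thus $y=y'$, which proves uniqueness.

Now let the discount factor be common, and let $x$ be in the core. Then $x$ vanishes outside $N^+$, and (5) gives $x(N^+\setminus S)\le y(N^+\setminus S)$ for every proposed $S$. Using (4) and $w(N)=y(N^+)+e$,
$$e\sum_{i\in N^+}p_i\frac{x_i}{y_i}=r\,w(N)+\sum_{i\in N^+}X_ix_i\le r\,w(N)+\sum_{i\in N^+}X_iy_i=e\left(r+p(N^+)\right).$$
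Since $u\le\exp(u-1)$, it follows that $\prod_{N^+}x_i^{p_i}\le\exp(r)\prod_{N^+}y_i^{p_i}$. By Proposition 1, every limit point of $y$ is in the core, and so it maximizes the product there.

The Shapley value is a core allocation (Shapley, 1971) and is positive on $N^+$. The maximal product is therefore positive, and strict concavity of the logarithm shows that only one allocation attains it. ∎

To compare this with Yan's result, suppose that bargaining power is equal and $N^+=N$. By Claim 2, her restriction requires patient players always to propose $N$, which gives everyone the same payoff. If equal division is outside the core, Proposition 1 then implies that no equilibrium satisfies the restriction once $\delta$ is close to one. Proposition 2 covers these games.

### 3.2 Multiplicity

The patience required in Proposition 2 depends on the game. No bound that depends only on the number of players would suffice.

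**Proposition 3.** *Consider the single-coalition protocol with 152 players and equal bargaining power. For every $\delta$ sufficiently close to one, some strictly convex, zero-normalized game has at least two equilibrium payoff vectors. So do all games sufficiently close to it.*

In the construction, player $B_s$, for $s=1,2$, decides whether to recruit a team $J$ together with a player $A_s$. If both $B$ players do so less often, both $A$ players become cheaper. Team $J$ proposes frequently and recruits both of them. Its price rises by more than the price of either one falls.

*Proof.* Divide the players into seven teams: $O$ has 2 members, $J$ has 100, $H$ has 46, and $A_1,A_2,B_1,B_2$ have one each. Let $n_G$ be the size of team $G$, and let $\rho=152r\le1$.

*Step 1. The pattern of proposals.* Say that $J$ and $H$ each *require* both $A_1$ and $A_2$, and that $B_s$ requires $A_{3-s}$. For a set $\mathcal G$ of teams other than $O$, let $-g(\mathcal G)$ be the sum of these charges:

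- 1 for each of $A_1,A_2,J,H$ in $\mathcal G$;
- for each $B_s$ in $\mathcal G$, 1 if $J\in\mathcal G$ and 3 otherwise;
- 5 for each unmet requirement of a team in $\mathcal G$.

The function $g$ is an additive function plus positive multiples of products of two membership indicators, so it is supermodular.

The table lists the sets that maximize $g$ subject to containing $G$, and their value $g_G$. For $G=O$ the maximum is unconstrained. Suppose that each player proposes $O$ together with her listed set, and that $B_s$ uses the short set with probability $q_s$. The last column gives the expected number $L_G(q)$ of players whose proposal leaves out $G$.

| $G$ | Best sets | $g_G$ | $L_G(q)$ |
|---|---|---|---|
| $O$ | $\varnothing$ | $0$ | $0$ |
| $A_s$ | $\{A_s\}$ | $-1$ | $3+q_s$ |
| $J$ | $\{J,A_1,A_2\}$ | $-3$ | $50+q_1+q_2$ |
| $H$ | $\{H,A_1,A_2\}$ | $-3$ | $106$ |
| $B_s$ | long: $\{B_s,J,A_1,A_2\}$; short: $\{B_s,A_{3-s}\}$ | $-4$ | $151$ |

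*Step 2. The game.* For small $\varepsilon>0$, let
$$Y_G^0=\frac{n_G(1+\varepsilon g_G)}{\rho+L_G(0)}.$$
Set $w(S)=0$ if $O\not\subseteq S$. Otherwise let $\mathcal G(S)$ be the set of other teams wholly contained in $S$, and set
$$w(S)=1+Y_O^0+\sum_{G\in\mathcal G(S)}Y_G^0+\varepsilon g(\mathcal G(S))-\kappa\beta(\mathcal G(S)).$$
Here $\kappa\ge0$. The number $\beta(\mathcal G)$ counts the $B$ teams in $\mathcal G$ if $J\notin\mathcal G$, and is zero otherwise.

Each $Y_G^0/n_G$ is at least $(1-4\varepsilon)/152$. For small $\varepsilon$ and $\kappa$, the displayed expression is therefore positive and increasing in $\mathcal G$. It is also supermodular in $\mathcal G$. If $S$ and $S'$ both contain $O$, the convexity inequality follows from
$$\mathcal G(S\cap S')=\mathcal G(S)\cap\mathcal G(S'),\qquad\mathcal G(S\cup S')\supseteq\mathcal G(S)\cup\mathcal G(S').$$
Otherwise it follows from monotonicity. So $w$ is convex, and it is zero-normalized because $O$ has two members.

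Suppose that $\kappa=0$ and that each member of $G$ has price $Y_G^0/n_G$. A coalition containing $O$ has surplus $1+\varepsilon g(\mathcal G(S))$, less the prices of any members of incomplete teams. Each price exceeds $4\varepsilon$ when $\varepsilon$ is small. Other nonempty coalitions have negative surplus. Thus the optimal coalitions are exactly those in the table, and all $e_i$ are positive.

*Step 3. The response of prices.* Let $C_G$ be the coalition assigned to $G$ in Step 1, using the long set for $B_s$. Give teammates equal prices, with total $Y_G$ for team $G$. If the $C_G$ are optimal, (4) becomes
$$(\rho+L_G(q))\,Y_G=n_G\Big(w(C_G)-\sum_{G'\subseteq C_G}Y_{G'}\Big).\tag{6}$$
This system does not involve $\kappa$, and it is triangular in the order of the table. Its solution $Y(q)$ is smooth, with $Y(0)=Y^0$. The price $Y_O$ is constant, and $Y_{A_s}$ depends only on $q_s$. At $q=0$,
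$$\frac{\partial Y_{A_s}}{\partial q_s}=-\frac{Y_{A_s}^0}{\rho+4},\qquad\frac{\partial Y_J}{\partial q_s}=\frac{1}{\rho+150}\left(\frac{100\,Y_{A_s}^0}{\rho+4}-Y_J^0\right).$$
As $(\rho,\varepsilon)\to0$, we have $Y_{A_s}^0\to1/3$ and $Y_J^0\to2$. The two derivatives tend to $-1/12$ and $19/450$.

Define
$$\Phi_s(q)=Y_J(q)+Y_{A_s}(q)-Y_J^0-Y_{A_s}^0.$$
The Jacobian of $\Phi$ at zero has eigenvectors $(1,1)$ and $(1,-1)$. The corresponding eigenvalues tend to
$$\frac{38}{450}-\frac1{12}=\frac1{900}\qquad\text{and}\qquad-\frac1{12}.$$
Fix any $\rho$ and $\varepsilon$ small enough that the first is positive and the second negative.

*Step 4. Two equilibria.* At prices $Y(q)$, player $B_s$ gains $\kappa-\Phi_s(q)$ by choosing the long set over the short one. Take a small $q^*>0$, and set
$$\kappa=\Phi_1(q^*,q^*)=\Phi_2(q^*,q^*)>0.$$
At $q=0$, both $B$ players strictly prefer the long set. At $q=(q^*,q^*)$, both are indifferent. For small $q^*$, all unlisted coalitions remain strictly suboptimal and all $e_i$ remain positive. By Lemma 1, both values of $q$ give equilibria. The price of $A_1$ is strictly lower in the second.

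Both equilibria survive small changes in $w$. The solution of (6) depends smoothly on $w$, and the first equilibrium rests only on strict inequalities. For the second, the Jacobian of $\Phi$ is nonsingular at $(q^*,q^*)$ when $q^*$ is small. The implicit function theorem then preserves the two indifference conditions. Finally, adding a small positive multiple of $\binom{|S|}{2}$ to $w(S)$ makes the game strictly convex. ∎

## 4 Successive coalitions

Now let $\gamma=1$. Throughout this section, bargaining power is equal and games are zero-normalized, as in Okada (1996).

Prices turn out to follow a simple recursion. Take a chain $\varnothing=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_k=T$, and write $T_j=T\setminus S_j$ and $D_j=S_j\setminus S_{j-1}$. Given weights $t_1,\dots,t_{k-1}\in[0,1)$, define
$$\begin{aligned}z_i^1&=\zeta:=\frac{w(S_1)}{|S_1|+r|T|}&&\text{for }i\in T,\\ z_i^{j+1}&=(1-t_j)z_i^j+t_jy_i^{T_j}&&\text{for }i\in T_j,\\ y_i^T&=z_i^j&&\text{for }i\in D_j.\end{aligned}\tag{7}$$
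All players start at a common price. At each link of the chain, the prices of those left out move toward what they would obtain by bargaining among themselves.

**Lemma 3.**

*(a) Let $w$ be strictly convex and $\delta$ sufficiently close to one. In every equilibrium and for every $T$ with $|T|\ge2$, the maximizers form a chain $S_1\subsetneq\dots\subsetneq S_k=T$ with $|S_1|\ge2$. Prices satisfy (7), with $1-t_j\ge(1+n\,w(N)/\Delta)^{-1}$.*

*(b) Let $w$ be convex, and suppose the proper subsets of $T$ are solved. Let $y^T$ be given by (7). If $w(S_1)>0$, the sets $S_1,\dots,S_k$ are maximizers, and $r\prod_j(1-t_j)^{-1}\le1/|T|$, then $y^T$ solves $T$.*

*Proof.* Suppose first that $S_1,\dots,S_k$ are maximizers and that no other coalition is proposed. Then $e_i=e$ for all $i$. Put $\Lambda_j=r+\sum_{l=1}^j\lambda_{S_l}$. For $i\in D_j$, equation (1) reads
$$\Lambda_{j-1}y_i=\frac e{|T|}+\sum_{l=1}^{j-1}\lambda_{S_l}y_i^{T_l}.$$
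Since $e=w(S_1)-y(S_1)$, the equations for $j=1$ say that $y_i=\zeta$ on $S_1$ and $e=r|T|\zeta$. The remaining equations are then equivalent to (7), with $1-t_j=\Lambda_{j-1}/\Lambda_j$.

For (a), two non-nested maximizers would have $f(S\cup S')+f(S\cap S')>2e$. So the maximizers form a chain. No singleton is a maximizer, because $e>0$. By Proposition 1, $1-\lambda_T\le nr\,w(N)/\Delta$. Once this bound is below $1/n$, every player proposes $T$ with positive probability. This includes the members of $S_1$, so $T$ is a maximizer, and only maximizers are proposed. The first paragraph applies, and $1-t_j\ge r/(r+1-\lambda_T)$ gives the stated bound.

For (b), set $\Lambda_0=r$. For $1\le j<k$, set $\Lambda_j=\Lambda_{j-1}/(1-t_j)$ and $\lambda_{S_j}=\Lambda_j-\Lambda_{j-1}$. These probabilities sum to less than $1/|T|$. Let one member of $S_1$ propose $S_j$ with probability $|T|\lambda_{S_j}$, and $T$ with the remaining probability. Let everyone else propose $T$. The first paragraph gives (1), and $e=r|T|\zeta>0$. ∎

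### 4.1 Small groups

The recursion has a unique solution if prices can only fall along the chain. In small groups this follows from a property of the egalitarian solution of Dutta and Ray (1989).

Call $x$ *egalitarian for $T$* if it is in the core of $T$ and $x(A)=w(A)$ for every upper level set $A=\{i\in T:x_i\ge\theta\}$. The next lemma is the known population monotonicity of this solution (Dutta, 1990).

**Lemma 4.** *If $x$ is egalitarian for $T$ and $x'$ is egalitarian for $T'\subseteq T$, then $x'\le x$ on $T'$. In particular, each set has at most one egalitarian vector.*

*Proof.* Suppose $x_i<\theta\le x_i'$ for some $i\in T'$. Let $A$ and $A'$ be the upper level sets of $x$ and $x'$ at $\theta$. Then $D=A'\setminus A$ is nonempty, and
$$\theta|D|>x(D)\ge w(A\cup A')-w(A)\ge w(A')-w(A\cap A')\ge x'(D)\ge\theta|D|,$$
a contradiction. ∎

**Proposition 4.** *Consider the successive protocol with equal bargaining power. If $w$ is strictly convex and zero-normalized and $n\le6$, then equilibrium payoffs are unique for all $\delta$ sufficiently close to one.*

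*Proof.* I use the chain and weights of Lemma 3(a).

*Claim 1. For $\delta$ close to one, in every equilibrium and for every $T$ with $|T|\ge2$, we have $z_i^j>y_i^{T_j}$ for all $1\le j<k$ and $i\in T_j$. If $|T|\le4$, then $y^T$ converges to an egalitarian vector along every sequence of equilibria with $\delta\to1$.*

Proceed by induction on $|T|$. A singleton has price zero. For a pair, $k=1$, so the two prices are equal and converge to $w(T)/2$.

For larger $T$, take any sequence of equilibria with $\delta\to1$. Pass to a subsequence along which the chain is fixed and all weights and prices converge. The limit $x$ of $y^T$ is in the core, with $x(S_j)=w(S_j)$ for each $j$, and the limiting weights are below one. Since $|T_j|\le|T|-2\le4$, each $y^{T_j}$ with $1\le j<k$ tends to the egalitarian vector $o^j$ for $T_j$. By Lemma 4, $o^1\ge o^2\ge\cdots$ on common coordinates.

Suppose $k\ge2$. Let $\theta$ be the largest coordinate of $o^1$, attained on the set $R$, so that $w(R)=\theta|R|$. If the limit of $\zeta$ were at most $\theta$, then (7) would give $x_i\le\theta$ for all $i$. But strict convexity gives
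$$x(R)\ge w(S_1\cup R)-w(S_1)>w(R)=\theta|R|.$$
So in the limit, $z^1>o^1$ in every coordinate of $T_1$. If $z^j>o^j$, then $z^{j+1}>o^j\ge o^{j+1}$, because $t_j<1$. The required strict inequalities thus hold in the limit, and hence eventually along the subsequence. Since the sequence was arbitrary, they hold in all equilibria for $\delta$ close to one.

If $|T|\le4$, each $T_j$ with $j\ge1$ has at most two members. Each $z^j$ is then a constant vector, and the constants weakly decrease in $j$. Every upper level set of $x$ is therefore a set in the chain, so $x$ is egalitarian. By Lemma 4, all subsequences have the same limit.

*Claim 2. For $\delta$ close to one, the prices of the proper subsets of $T$ determine $y^T$.*

By Claim 1, $y\le z^j$ on $T_{j-1}$. In particular, for every $S\subseteq T$,
$$w(S)\le e+y(S)\le(r|T|+|S|)\,\zeta,$$
with equality at $S_1$. Any set that gives equality is a maximizer. Thus $\zeta=\max_Sw(S)/(|S|+r|T|)$, and $S_1$ is the smallest set attaining this maximum. Both are determined.

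Suppose that $S_j\ne T$ and $z^j$ are determined. For every nonempty $D\subseteq T_j$,
$$z^{j+1}(D)\ge y(D)\ge w(S_j\cup D)-w(S_j),$$
with equality throughout at $D=D_{j+1}$. By Claim 1, each coordinate of $z^{j+1}$ is strictly decreasing in $t_j$. So $t_j$ is the largest weight for which $z^{j+1}(D)\ge w(S_j\cup D)-w(S_j)$ holds for all such $D$.

If a nonempty $D$ gives equality, then $S_j\cup D$ is a maximizer, and so it contains $S_{j+1}$. Hence $D_{j+1}$ is the smallest such set. This determines $z^{j+1}$ and $S_{j+1}$, which proves Claim 2.

The proposition follows by induction on $|T|$. ∎

### 4.2 Multiplicity in the limit

In larger groups, a price can rise along the chain. In the example below, $a$ and $c$ are complementary partners, and $b$ gives $c$ an outside option. Player $a$ does better in the residual negotiation when $b$ has already left.

**Proposition 5.** *Consider the successive protocol with 25 players and equal bargaining power. There are $\bar\delta<1$ and a nonempty set $\mathcal W$ of strictly convex games, open among zero-normalized games, with the following property. For every game in $\mathcal W$ and every $\delta>\bar\delta$, there are two equilibria in which one player's expected payoffs differ by at least 16.*

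*Proof.* The players are a group $Q$ of two, a group $P$ of twenty, and three individuals $a,b,c$. Juxtaposition denotes union, so that $Pac=P\cup\{a,c\}$. Let $w(S)$ be the sum of the dividends of those sets below that are contained in $S$.

| Set | $bc$ | $abc$ | $P$ | $Pc$ | $Pac$ | $Q$ | $Qb$ | $Qab$ | $N$ |
|---|---|---|---|---|---|---|---|---|---|
| Dividend | 1020 | 10 | 60200 | 594 | 1006 | 14020 | 1160 | 773 | 61 |

The dividends are nonnegative, so $w$ is convex.

*Step 1. The recursion at $r=0$.* The active sets $a$, $c$ and $ac$ are worth zero and have zero prices. Apply (7) with $r=0$ as follows. Each row uses only earlier rows and these zero prices. Entries for $Q$ and $P$ are per member.

| $T$ | Chain | Weights $t_j$ | $Q$ | $P$ | $a$ | $b$ | $c$ |
|---|---|---|---|---|---|---|---|
| $abc$ | $bc,\,T$ | $50/51$ | | | 10 | 510 | 510 |
| $Pc$ | $P,\,T$ | $1-594/3010$ | | 3010 | | | 594 |
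| $Pac$ | $P,\,T$ | $1-800/3010$ | | 3010 | 800 | | 800 |
| $Pabc$ | $P,\,T$ | $4/5$ | | 3010 | 610 | 1010 | 1010 |
| $N$ (i) | $Q,\,Qb,\,N$ | $39/40,\ 1/5$ | 7010 | 3090 | 776 | 1160 | 1088 |
| $N$ (ii) | $Q,\,Qb,\,Qab,\,N$ | $39/40,\ 1/10,\ 1/10$ | 7010 | 3091 | 773 | 1160 | 1071 |

In both rows for $N$, we have $z^2=(3110,770,1160,1160)$ on $(P,a,b,c)$. In row (ii), $z^3=(3100,773,1124)$ on $(P,a,c)$.

*Step 2. In each row, the slack $y(S)-w(S)$ is zero on the chain and positive on every other nonempty $S\subseteq T$.*

The equalities follow by addition. All listed prices are positive. If $S$ is not a union of dividend sets, some member can be removed without changing its worth, which strictly lowers the slack. So it suffices to check unions of dividend sets.

In rows $abc$ and $Pc$, all nonempty unions are on the chain. In row $Pac$, the only other one is $Pc$, with slack 206. In row $Pabc$, the others are $bc$, $abc$, $Pc$, $Pac$ and $Pbc$, with slacks 1000, 1600, 416, 20 and 406.

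In both rows for $N$, every member of $Pabc$ has a strictly higher price than in row $Pabc$. So nonempty sets that do not contain all of $Q$ have positive slack. Apart from $Q$, $Qb$ and $N$, the remaining unions have the following slacks.

| | $Qab$ | $Qbc$ | $Qabc$ | $QP$ | $QPb$ | $QPab$ | $QPc$ | $QPac$ | $QPbc$ |
|---|---|---|---|---|---|---|---|---|---|
| (i) | 3 | 68 | 61 | 1600 | 1600 | 1603 | 2094 | 1864 | 1074 |
| (ii) | 0 | 51 | 41 | 1620 | 1620 | 1620 | 2097 | 1864 | 1077 |

The single zero belongs to the chain of row (ii).

*Step 3. Positive discounting.* Let $w'$ be a convex game close to $w$, and let $r>0$ be small. Choose one of the two rows for $N$, and solve the active sets in order of increasing size.

For a set that has no row in Step 1, take any solution provided by Lemma 1. For $a$, $c$ and $ac$, these prices tend to zero as $(w',r)\to(w,0)$, because they are nonnegative and sum to at most $w'(T)$.

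For a set that has a row, apply (7) to $w'$ with the listed chain. Choose the weights one after another so that
$$(1-t_j)\,z^j(D_{j+1})+t_j\,y^{T_j}(D_{j+1})=w'(S_{j+1})-w'(S_j).\tag{8}$$
At $(w,0)$, the listed weights solve these equations. Each equation is linear in $t_j$ with nonzero slope. Indeed, $z^j(D_{j+1})>y^{T_j}(D_{j+1})$ at every step except the second step of row (ii), where the two numbers are 770 and 800. By induction, the weights and prices therefore tend to those in the table as $(w',r)\to(w,0)$. In particular, the weights lie in $(0,1)$ and are bounded away from one.

By (8), all sets $S_1,\dots,S_k$ have the same surplus $r|T|\zeta>0$. By Step 2 and continuity, every other nonempty set has negative surplus. Also, $r\prod_j(1-t_j)^{-1}\le1/|T|$ for small $r$. Lemma 3(b) shows that $T$ is solved.

Each row for $N$ thus yields an equilibrium, for all convex $w'$ in a neighborhood of $w$ and all $\delta$ above a common threshold. Player $c$'s payoff is arbitrarily close to 1088 in one and to 1071 in the other. Shrink the neighborhood and raise the threshold so that the difference is at least 16.

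Let $\mathcal W$ consist of the strictly convex, zero-normalized games in the interior of this neighborhood. It is open among zero-normalized games, and it contains $S\mapsto w(S)+\varepsilon\binom{|S|}{2}$ for small $\varepsilon>0$. ∎

By Proposition 1, both equilibria are asymptotically efficient. They can be chosen to coincide whenever the active set is smaller than $N$. They differ in the prices offered and in the vanishing probabilities with which subcoalitions are proposed.

The row for $Pabc$ also shows that the limit identified by Compte and Jehiel (2010) depends on their assumption that only one coalition forms. In that game, maximizing the Nash product over the core gives each of $a,b,c$ the amount $2630/3$. The equilibrium constructed here gives them 610, 1010 and 1010 in the limit.

Propositions 4 and 5 place the smallest number of players for which multiplicity can persist in a strictly convex game between 7 and 25. I have not determined its exact value.
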